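\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BoC}{\mathbb{C}}
\newcommand{\BoN}{\mathbb{N}}
\newcommand{\BoP}{\mathbb{P}}
\newcommand{\BoQ}{\mathbb{Q}}
\newcommand{\BoZ}{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CCy}{\mathrm{CC}}
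\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\GK}{\mathrm{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\UEA}{\mathbf{U}}
\newcommand{\Htop}{\mathrm{H}^{\mathrm{BM}}_{\mathrm{top}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\soc}{soc}

\title[The unipotent enveloping algebra of a quiver without crystals]{Realising the unipotent enveloping algebra of a quiver without crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hennecart proved that the integral form of the unipotent enveloping algebra of a quiver, possibly with loops, has four compatible geometric realisations. One of them is the top cohomological Hall algebra of the strictly seminilpotent stack. We give a short proof of the whole theorem, which uses no quantum group, no crystal and no Fourier transform. In particular, the theorems of Bozec underlying the original proof are not assumed. Injectivity is reduced by polarisation to quivers without loops, where it follows from one identity between Euler characteristics. Surjectivity follows from an adjunction in the case of sheaves, and from socle flags in the case of Lagrangian cycles.
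\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quivers and enveloping algebras}
The generators of a Kac--Moody algebra can be multiplied geometrically, by considering flags of subrepresentations of a quiver. Bozec \cite{Boz15} extended this principle to quivers $Q$ with loops. The Lie algebra $\mathfrak g_Q$ that appears is a generalised Kac--Moody algebra, with one simple root for each vertex without loops and an infinite sequence of simple roots for each other vertex. We write $\UEA=\UEA(\mathfrak n_Q^+)$ for the enveloping algebra of its positive part. It has generators $e_{i,n}$ indexed by a set $I_\infty$, and an integral form $\UEA^{\BoZ}$ (\S\ref{ss:presentation}).

\subsection{The geometric realisations}
Let $\FM$ be the stack of representations of $Q$, and let $\FN=\FN_{\Pi_Q}^{\mathcal{SSN}}$ be the stack of strictly seminilpotent modules over its preprojective algebra. Four algebras are attached to them:
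\begin{enumerate}
\item the spherical constructible functions $\Fun^{\sph}(\FM)$ (\cite{Sch,Lus91} without loops, \cite{Hen24} in general),
\item the Grothendieck group $\GK_0(\CP)$ of Lusztig's perverse sheaves on $\FM$ (\cite{Lus91,Lus93,Boz15}),
\item the spherical constructible functions $\Fun^{\sph}(\FN)$ (\cite{Lus00,Boz16}),
\item the top cohomological Hall algebra $\Htop(\FN,\BoZ)$ (\cite{SV20}; see \cite{Dav20} for quivers without loops and rational coefficients).
\end{enumerate}
Hennecart \cite{Hen24} identified all four, compatibly, with $\UEA^{\BoZ}$. His theorem is an input to the description of BPS algebras in \cite{DHS23}. Related later work concerns integrable modules \cite{FL25} and the whole algebra $\UEA(\mathfrak g_Q)$ \cite{FX26}.

\subsection{The main result}
Let $\eps_i$, $i\in Q_0$, be the basis of $\BoZ^{Q_0}$. Let $\langle-,-\rangle$ be the Euler form and $(-,-)$ its symmetrisation. Fix a bicharacter $\Psi\colon\BoZ^{Q_0}\times\BoZ^{Q_0}\to\{\pm1\}$ with $\Psi(\dd,\ee)\Psi(\ee,\dd)=(-1)^{(\dd,\ee)}$. If $A$ is a graded algebra, $A^\Psi$ is obtained by multiplying the product in degrees $(\dd,\ee)$ by $\Psi(\dd,\ee)$. Let $\FN^0_{n\eps_i}\subseteq\FN_{n\eps_i}$ be the zero section.

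\begin{theorem}[{\cite[Theorems 1.1--1.3]{Hen24}}]\label{thm:main}
For every quiver $Q$, there is a commutative diagram of isomorphisms of $\BoZ$-algebras
\[
\begin{tikzcd}[column sep=large]
\UEA^{\BoZ}\arrow[r,"\alpha"]\arrow[rr,bend left=22,"\beta"]\arrow[dr,"\gamma"]\arrow[d,"\delta"']
&\GK_0(\CP)^\Psi\arrow[r,"\CCy"]\arrow[d,"\chi"]&\Htop(\FN,\BoZ)^\Psi\\
\Fun^{\sph}(\FN)^\Psi\arrow[r,"\res"']&\Fun^{\sph}(\FM)^\Psi\arrow[ur,"\Tan^*\circ\Eu^{-1}"']&
\end{tikzcd}
\]
in which, for $(i,n)\in I_\infty$,
\begin{align*}
\alpha(e_{i,n})&=[\mathcal{IC}(\FM_{n\eps_i})],&
\beta(e_{i,n})&=[\FN^0_{n\eps_i}],\\
\gamma(e_{i,n})&=(-1)^{\langle n\eps_i,n\eps_i\rangle}1_{\FM_{n\eps_i}},&
\delta(e_{i,n})&=(-1)^{\langle n\eps_i,n\eps_i\rangle}1_{\FN^0_{n\eps_i}}.
\end{align*}
Here $\CCy$ is the characteristic cycle, $\chi$ the stalk Euler characteristic, $\res$ the restriction to the zero section, $\Eu$ the Euler obstruction and $\Tan^*$ the conormal map.
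\end{theorem}

\subsection{Comparison with earlier work}
The only proof of the full statement that we know is that of \cite{Hen24}. It builds on three results of Bozec. The first is that constant sheaves generate the Grothendieck group \cite{Boz15}; its proof uses the Fourier--Deligne transform and an analysis of supports over the regular semisimple locus. The second is the description of the irreducible components of $\FN$ \cite[\S1]{Boz16}. The third is the bijectivity of $\delta$, with the resulting count of these components \cite{Boz16}. This last result is the source of injectivity in \cite{Hen24}, and it requires the quantum group of $Q$ and the theory of its generalised crystals.

We use none of these results. Once the Serre relations are checked, the theorem follows from three independent arguments.
\begin{enumerate}
\item \emph{The map $\gamma$ is injective} (\S\ref{s:gamma}). We evaluate functions on representations in which one loop at each imaginary vertex is a sum of Jordan blocks with distinct eigenvalues. Each block then behaves as a vertex of a quiver without loops. This reduction, which we have not seen elsewhere, replaces the theory of generalised crystals. Without loops the statement is Schofield's \cite{Sch}, and we prove it in a few lines. The identity used there is a form of the projective Green formula of Xiao and Xu \cite{XX07}; for related ideas see \cite{GLS06,GLS07}.
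\item \emph{The map $\alpha$ is surjective} (\S\ref{s:alpha}). We keep the descending induction of \cite[\S10.3]{Lus10} and \cite{Boz15}, but obtain its key step from the adjunction between restriction and induction. This transposes to sheaves an argument familiar for Hecke algebras \cite[Chapter 5]{Kle05}, \cite[\S3.2]{KL09}. The case of one vertex is due to Lusztig \cite{Lus93}.
\item \emph{The map $\beta$ is surjective} (\S\ref{s:beta}). A seminilpotent module has a socle flag, and the maximality of this flag makes the moment map equation transverse. One lemma then gives both the components of $\FN$ and a triangular family of characteristic cycles. The socle flag is a variant of the string data arising from \cite{KSa97,Lus00}; compare the triangularity in \cite{FL25}. The trace computations and the estimate on a jumping locus adapt those of \cite[\S1]{Boz16}.
\end{enumerate}
Two short verifications are not new, and are included for completeness. Lemma \ref{lem:CCind} is from \cite[\S6]{Hen24}, and Lemma \ref{lem:serre} follows \cite{Lus91,Boz16}.

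Apart from standard sheaf theory and intersection theory, we take four things from the literature: the decomposition theorem and purity \cite{BBD82,BL94}, the functoriality of $\CCy$ (\S\ref{ss:CC}), the Gabber--Kac theorem for ordinary Kac--Moody algebras (Theorem \ref{thm:GK}), and Springer theory for $\mathfrak{gl}_n$ (\S\ref{ss:sheaves}).

\subsection{Notations and conventions}
\begin{enumerate}
\item A quiver $Q=(Q_0,Q_1)$ is finite, and $\langle\dd,\ee\rangle=\sum_i\dd_i\ee_i-\sum_{a\colon i\to j}\dd_i\ee_j$. A vertex is \emph{real}, \emph{isotropic} or \emph{hyperbolic} if it has respectively $0$, $1$ or at least $2$ loops. In the last two cases it is \emph{imaginary}.
\item Varieties are complex. Sheaves have complex coefficients; Remark \ref{rem:coeff} treats rational coefficients.
\item Euler characteristics have compact supports, and $\int\mathrm d\chi$ is the corresponding integral. We write $[Y]\in\BoZ[t]$ for the virtual Poincar\'e polynomial of a variety in \S\ref{ss:loopfree}. It is additive and multiplicative, takes the value $\chi(Y)$ at $t=1$, and $[\BoC]=t^2$.
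\end{enumerate}

\section{Characteristic cycle and induction}

\subsection{Characteristic cycle}\label{ss:CC}
We normalise $\CCy$ so that perverse sheaves on a smooth variety have effective cycles. A morphism $f\colon Y\to X$ of smooth varieties induces maps
\[
\Tan^*X\xleftarrow{\ f_\pi\ }Y\times_X\Tan^*X\xrightarrow{\ f_d\ }\Tan^*Y.
\]
The following properties are classical \cite[\S\S9.4, 9.7]{KS90}, \cite{Gin86}.
\begin{enumerate}[(C1)]
\item We have $\CCy=\Tan^*\circ\Eu^{-1}\circ\chi$. Here $\Eu$ sends an irreducible closed subvariety $S$ to $(-1)^{\dim S}$ times its local Euler obstruction, and $\Tan^*$ sends $S$ to its conormal variety. They identify algebraic cycles with constructible functions and with conical Lagrangian cycles respectively.
\item The map $\CCy$ commutes with external products. If $f$ is smooth of relative dimension $m$, then $\CCy(f^*\SF[m])=(f_d)_*f_\pi^*\CCy(\SF)$.
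\item If $f$ is proper, then $\CCy(f_*\SF)=(f_\pi)_*f_d^!\CCy(\SF)$, where $f_d^!$ is the refined Gysin map.
\end{enumerate}
On a stack $X/G$ with $G$ connected, dimensions and perversity are those of the stack. Thus $\CCy$ and $\Eu$ both acquire the sign $(-1)^{\dim G}$, and the formulas are unchanged.

\subsection{Compatibility with induction}
Let $X\xleftarrow{f}E\xrightarrow{g}X'$ be morphisms of smooth varieties. Assume that $f$ is smooth of relative dimension $m$, that $g$ is proper, and that $(f,g)$ is a closed embedding. Let $Z$ be the fibre product of $f_d$ and $g_d$ over $\Tan^*E$. Up to a sign, it is the conormal bundle of $E$ in $X\times X'$. Let $\phi\colon Z\to\Tan^*X$ and $\psi\colon Z\to\Tan^*X'$ be the projections.

\begin{lemma}\label{lem:CCind}
We have $\CCy(g_*f^*\SF[m])=\psi_*\phi^!\CCy(\SF)$.
\end{lemma}
\begin{proof}
By (C2) and (C3), the left side is $(g_\pi)_*g_d^!(f_d)_*f_\pi^*\CCy(\SF)$. The maps $f_d$ and $g_d$ are transverse, because $(f,g)$ is an embedding. Base change and functoriality of Gysin maps \cite[\S\S6.2, 6.5, 6.6]{Ful98} give the right side.
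\end{proof}

\section{The generalised Kac--Moody algebra of a quiver}

\subsection{The enveloping algebra and its integral form}\label{ss:presentation}
Let $I_\infty$ consist of the pairs $(i,1)$ with $i$ real, and the pairs $(i,n)$ with $i$ imaginary and $n\geq1$. The $\BoQ$-algebra $\UEA$ has generators $e_{i,n}$ of degree $n\eps_i$, for $(i,n)\in I_\infty$, and relations
\begin{align}
\ad(e_{i,1})^{1-n(\eps_i,\eps_j)}(e_{j,n})&=0&&\text{if $i$ is real and $j\neq i$},\label{eq:R1}\\
[e_{i,m},e_{j,n}]&=0&&\text{if $(\eps_i,\eps_j)=0$}.\label{eq:R2}
\end{align}
For $i$ real, put $e_i=e_{i,1}$ and $e_{i,n}=e_i^n/n!$. The integral form $\UEA^{\BoZ}$ is the subring generated by all the $e_{i,n}$.

A \emph{word} is a sequence $w=((i_1,n_1),\dots,(i_r,n_r))$ of \emph{letters} in $Q_0\times\BoN$. Its degree is $\sum_kn_k\eps_{i_k}$. We put $e_{i,0}=1$ and $e_w=e_{i_r,n_r}\cdots e_{i_1,n_1}$, and we use the same notation for other families of generators.

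\subsection{Quivers without loops}\label{ss:GK}
Suppose that $Q$ has no loops, and let $F$ be the free $\BoQ$-algebra on the $e_i$. Fix $\lambda\in\BoN^{Q_0}$. For a word $w=((i_1,1),\dots,(i_r,1))$, let $w^k$ be the word obtained by deleting the $k$-th letter, and let $\ba_k=\sum_{l<k}\eps_{i_l}$. Define operators on $F$ by
\[
\partial_i(e_w)=\sum_{k\colon i_k=i}\bigl(\lambda_i-(\eps_i,\ba_k)\bigr)e_{w^k}.
\]

\begin{theorem}[{\cite[Theorem 9.11 and Corollary 10.4]{Kac90}}]\label{thm:GK}
The space $L(\lambda)=\UEA/\sum_i\UEA e_i^{\lambda_i+1}$ is the irreducible $\mathfrak g_Q$-module of highest weight $\lambda$. The lowering Chevalley generators act by left multiplication by the $e_i$, and the raising ones act by the $\partial_i$. In particular, a homogeneous element of nonzero degree killed by all the $\partial_i$ is zero.
\end{theorem}

\subsection{Changing the twist}\label{ss:twist}
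Let $\Psi_0=(-1)^{\langle-,-\rangle}$. The bicharacter $\sigma=\Psi\Psi_0$ is symmetric. Order $Q_0$ and put
\[
c(\dd)=\prod_i\sigma(\eps_i,\eps_i)^{\dd_i(\dd_i-1)/2}\prod_{i<j}\sigma(\eps_i,\eps_j)^{\dd_i\dd_j}.
\]
Then $c(\dd+\ee)=c(\dd)c(\ee)\sigma(\dd,\ee)$. Hence multiplication by $c(\dd)$ in degree $\dd$ is an isomorphism $A^{\Psi_0}\cong A^\Psi$, natural in the graded algebra $A$. Moreover, any change of signs of the $e_{i,n}$, $(i,n)\in I_\infty$, is an automorphism of $\UEA^{\BoZ}$. So it suffices to prove Theorem \ref{thm:main} for $\Psi=\Psi_0$, with the four images of $e_{i,n}$ multiplied by $(-1)^{\langle n\eps_i,n\eps_i\rangle}$. \emph{We adopt this normalisation from now on.}

\begin{remark}
For $i$ real and $n\geq2$, the formulas of Theorem \ref{thm:main} hold for the divided power $e_{i,n}$ with the extra factor $\sigma(\eps_i,\eps_i)^{n(n-1)/2}$. This factor is $1$ when $\Psi=\Psi_0$.
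\end{remark}

\section{The four realisations}

\subsection{Stacks and flags}
Let $V$ be a $Q_0$-graded vector space of dimension $\dd$. Let $X_\dd$ be the space of representations $x$ of $Q$ on $V$, so that $\FM_\dd=X_\dd/\GL_\dd$. The trace pairing identifies $\Tan^*X_\dd$ with the space of representations $(x,y)$ of the double quiver, where $y_a$ is opposite to $x_a$. A \emph{module} is a zero of the moment map $\mu(x,y)=\sum_a[x_a,y_a]$.

A \emph{flag of type $w$} is a graded flag $0=W_0\subseteq\dots\subseteq W_r=V$ with $\dim W_k/W_{k-1}=n_k\eps_{i_k}$. It is \emph{adapted} to $(x,y)$ if $xW_k\subseteq W_k$ and $yW_k\subseteq W_{k-1}$ for all $k$. The modules having an adapted flag form the strictly seminilpotent variety $\Lambda_\dd$, and $\FN_\dd=\Lambda_\dd/\GL_\dd$. This class of modules is closed under submodules, quotients and extensions. The group $\Htop(\FN,\BoZ)$ is free on the top-dimensional components of the varieties $\Lambda_\dd$.

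The roles of $x$ and $y$ are often exchanged in the literature. Our convention is the one required by Theorem \ref{thm:main}, for which the zero section $\FN^0_{n\eps_i}=\{y=0\}$ must lie in $\FN$.

\subsection{Constructible functions}
Constructible functions on $\FM$ or on $\FN$ have the convolution
\[
(f*g)(M)=\int_{N\subseteq M}f(M/N)\,g(N)\,\mathrm d\chi.
\]
The product used in Theorem \ref{thm:main} is $(-1)^{\langle\dd,\ee\rangle}f*g$ in degrees $(\dd,\ee)$, so its twist by $\Psi_0$ is $*$. The spherical subrings are generated by $\theta_{i,n}=1_{\FM_{n\eps_i}}$ and by $\Theta_{i,n}=1_{\FN^0_{n\eps_i}}$ respectively. Thus $\theta_w(x)$ is the Euler characteristic of the variety of $x$-stable flags of type $w$, and $\Theta_w(x,y)$ is that of the variety of adapted flags of type $w$. The map $\res$ extends a function by zero and sets $y=0$. It is multiplicative and sends $\Theta_w$ to $\theta_w$.

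\subsection{Perverse sheaves}\label{ss:sheaves}
Fix a graded subspace $V'$ of dimension $\ee$ in a space $V$ of dimension $\dd+\ee$. Let $P\subseteq G=\GL_{\dd+\ee}$ be its stabiliser, and let $X_{\dd,\ee}\subseteq X_{\dd+\ee}$ consist of the representations preserving it. We have a diagram
\begin{equation}\label{eq:ind}
\FM_\dd\times\FM_\ee\xleftarrow{\ p\ }X_{\dd,\ee}/P\xrightarrow{\ q\ }\FM_{\dd+\ee},
\end{equation}
where $q$ is proper and $p$ is smooth of relative dimension $-\langle\dd,\ee\rangle$. Put $\Ind=q_*p^*$ and $B*A=\Ind(B\boxtimes A)$. Lusztig's product is $(B*A)[-\langle\dd,\ee\rangle]$, so its twist by $\Psi_0$ is again $*$. By proper base change, $\chi$ is multiplicative.

Let $L_{i,n}$ be the constant sheaf on $\FM_{n\eps_i}$. Then $L_w=(\pi_w)_*\BoC$, where $\pi_w\colon Y_w\to X_\dd$ is the projection from the smooth variety of pairs $(x,W)$ with $W$ an $x$-stable flag of type $w$. This complex is semisimple by the decomposition theorem, and $\chi(L_w)=\theta_w$.

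We say that a simple perverse sheaf \emph{occurs} in a complex if one of its shifts is a direct summand. The category $\CP$ consists of direct sums of simple objects occurring in the $L_w$, and $\CQ$ consists of direct sums of their shifts. We have $\GK_0(\CQ)=\GK_0(\CP)$. Since $\GL_\dd$ is connected, $\GK_0(\CP_\dd)$ embeds in the Grothendieck group of constructible complexes on $X_\dd$.

We need one fact from Springer theory \cite[\S3]{Lus81}, \cite{BM83}.
\begin{enumerate}
\item[(S)] Let $i$ be isotropic and let $w=((i,n_1),\dots,(i,n_r))$ have degree $n\eps_i$. Then $L_w[n^2]$ is the intersection complex on $\mathfrak{gl}_n$ of the local system on the regular semisimple locus given by the permutation module $\BoC[\mathfrak S_n/\prod_k\mathfrak S_{n_k}]$.
\end{enumerate}

\subsection{The top cohomological Hall algebra}\label{ss:coha}
With the notation of \eqref{eq:ind}, Lemma \ref{lem:CCind} applies to
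\[
X=G\times^P(X_\dd\times X_\ee)\longleftarrow G\times^PX_{\dd,\ee}\longrightarrow X_{\dd+\ee}.
\]
Invariant cycles $Z_1$ and $Z_2$ in the varieties of modules of dimensions $\dd$ and $\ee$ induce a cycle $G\times^P(Z_1\times Z_2)$ in $\Tan^*X$. Their cohomological Hall product is, by definition, its image under $\psi_*\phi^!$ \cite{SV20,Hen24}. If $B$ and $A$ are perverse, (C2) shows that the perverse sheaf on $X$ induced by $B\boxtimes A$ has characteristic cycle $G\times^P(\CCy(B)\times\CCy(A))$. By Lemma \ref{lem:CCind}, $\CCy$ therefore takes Lusztig's product to the cohomological Hall product.

\subsection{The Serre relations}
\begin{lemma}\label{lem:serre}
There are ring morphisms $\delta$, $\gamma$ and $\alpha$ from $\UEA^{\BoZ}$ which send $e_{i,n}$ to $\Theta_{i,n}$, $\theta_{i,n}$ and $[L_{i,n}]$ respectively, for all $i$ and $n$.
\end{lemma}
\begin{proof}
The targets are torsion free, so it suffices to check the divided powers and the two relations. We may set $\gamma=\res\circ\delta$. For $i$ real, $X_{n\eps_i}$ is a point and the variety of complete flags has Euler characteristic $n!$. This settles the divided powers.

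Put $m=-n(\eps_i,\eps_j)$. Relation \eqref{eq:R1} reads $\sum_k(-1)^ke_{i,m+1-k}\,e_{j,n}\,e_{i,k}=0$. Consider a module of dimension $(m+1)\eps_i+n\eps_j$. All terms vanish on it unless $y_a=0$ for the loops $a$ at $j$, so assume this. The moment map equation at $i$ is a complex $V_i\to\BoC^m\to V_i$. Let $K$ be the kernel of the first map and $J$ the image of the second. Since $\dim V_i=m+1$, we have $\dim J<\dim K$. The flags counted by the $k$-th term are the $k$-dimensional subspaces between $J$ and $K$. If $J\not\subseteq K$ there are none. Otherwise the sum is $\pm(1-1)^{\dim K/J}=0$.

For sheaves, take $y=0$ and partition $X_\dd$ by the dimensions of $J$, $K$ and $J\cap K$. Over each part, the varieties $Y_w$ involved are empty or are Grassmann bundles of $K/J$. Hence the $L_w$ have constant cohomology sheaves on each part, and the same computation holds in the Grothendieck group.

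In \eqref{eq:R2} with $i\neq j$, no arrow joins $i$ and $j$, and the relation is clear. Suppose that $i=j$ is isotropic. For sheaves the relation follows from (S). For functions, both products vanish at $(x,y)$ unless $y^2=0$. In that case they are the Euler characteristics of the varieties of $x$-stable subspaces of $\ker y/\im y$ of two complementary dimensions. These varieties are isomorphic, since a matrix is conjugate to its transpose.
\end{proof}

\subsection{Proof of the main theorem}
The next three sections prove the following statements, independently of one another.

\begin{proposition}\label{prop:gamma}
The map $\gamma$ is injective.
\end{proposition}
\begin{proposition}\label{prop:alpha}
The classes $[L_w]$ span $\GK_0(\CP)$ over $\BoZ$.
\end{proposition}
\begin{proposition}\label{prop:beta}
The $\BoZ$-span of the cycles $\CCy(L_w)$ is $\Htop(\FN,\BoZ)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
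We have $\gamma=\chi\circ\alpha=\res\circ\delta$, as these morphisms agree on generators. The maps $\gamma$ and $\delta$ are surjective by definition of the spherical subrings, and $\alpha$ is surjective by Proposition \ref{prop:alpha}. Since $\gamma$ is injective, the maps $\alpha$, $\gamma$, $\delta$, $\chi$ and $\res$ are all isomorphisms. By (C1), $\CCy=\Tan^*\circ\Eu^{-1}\circ\chi$ is injective on $\GK_0(\CP)$. It is multiplicative by \S\ref{ss:coha}, and its image is $\Htop(\FN,\BoZ)$ by Propositions \ref{prop:alpha} and \ref{prop:beta}. Finally, $\beta=\CCy\circ\alpha$ has the required values because $\CCy(\mathcal{IC}(\FM_{n\eps_i}))=[\FN^0_{n\eps_i}]$.
\end{proof}

\begin{remark}\label{rem:coeff}
The group $\GK_0(\CP)$ defined with rational coefficients embeds in ours by extension of scalars. The image contains the $[L_w]$, so the two groups coincide by Proposition \ref{prop:alpha}.
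\end{remark}

\section{Injectivity of the map \texorpdfstring{$\gamma$}{gamma}}\label{s:gamma}

\subsection{Quivers without loops}\label{ss:loopfree}
We use the notation of \S\ref{ss:GK}. Let $\theta\colon F\to\Fun(\FM)\otimes\BoQ$ be the morphism $e_w\mapsto\theta_w$. Fix a vertex $i$ and a representation $x$ on a space $V$ of dimension $\dd$. Let $S=\BoC v$ be a line placed at $i$. Let $E^+$ be the vector space of representations on $V\oplus S$ having $(V,x)$ as a subrepresentation. Let $E^-$ be the vector space of those having $S$ as a subrepresentation, with quotient $x$. Rescaling $v$ shows that proportional nonzero elements of $E^\pm$ are isomorphic.

\begin{lemma}\label{lem:lower}
For $f\in F$ of degree $\dd+\eps_i$, we have
\[
\theta(\partial_if)(x)=\bigl(\lambda_i-\langle\dd,\eps_i\rangle\bigr)\theta(f)(x\oplus S)+\int_{\BoP(E^+)}\theta(f)\,\mathrm d\chi-\int_{\BoP(E^-)}\theta(f)\,\mathrm d\chi.
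\]
\end{lemma}
\begin{proof}
Take $f=e_w$. Let $Z^\pm$ be the variety of pairs formed by an element of $E^\pm$ and a stable flag of type $w$. We compute $[Z^\pm]$ in two ways.

For a point of $Z^+$, intersecting the flag with $V$ produces one repetition, at some step $k$ with $i_k=i$. This gives an $x$-stable flag $W$ of type $w^k$. Conversely, fix $k$ and $W$, and put $A=W_{k-1}$, which has dimension $\ba_k$. The flag of type $w$ is determined by its $k$-th term $A+\BoC(v+v')$, where $v'\in V_i/A_i$. It is stable exactly when every arrow leaving $i$ sends $v+v'$ into $A$. So $Z^+$ is partitioned into vector bundles over the varieties $\pi_{w^k}^{-1}(x)$, of ranks
\[
r_k^+=\dim V_i/A_i+\sum_{a\colon i\to j}\dim A_j=\dd_i-\langle\eps_i,\ba_k\rangle.
\]
Passing to dual representations gives the same description of $Z^-$, with $r_k^-=\dd_i-\langle\dd-\ba_k,\eps_i\rangle$.

On the other hand, the part of $Z^\pm$ over $0\in E^\pm$ is $\pi_w^{-1}(x\oplus S)$. Its complement is the pullback of a variety $\bar Z^\pm$ over $\BoP(E^\pm)$ along the $\BoC^*$-bundle $E^\pm\smallsetminus\{0\}\to\BoP(E^\pm)$. We have $\chi(\bar Z^\pm)=\int_{\BoP(E^\pm)}\theta_w\,\mathrm d\chi$, and
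\[
\sum_{k\colon i_k=i}t^{2r_k^\pm}\,[\pi_{w^k}^{-1}(x)]=[\pi_w^{-1}(x\oplus S)]+(t^2-1)[\bar Z^\pm].
\]
At $t=1$ this gives $\sum_k\theta_{w^k}(x)=\theta_w(x\oplus S)$. Subtracting the two equalities, dividing by $t^2-1$ and setting $t=1$ gives
\[
\sum_k(r_k^+-r_k^-)\,\theta_{w^k}(x)=\chi(\bar Z^+)-\chi(\bar Z^-).
\]
Since $r_k^+-r_k^-=\langle\dd,\eps_i\rangle-(\eps_i,\ba_k)$, the lemma follows.
\end{proof}

\begin{corollary}[Schofield]\label{cor:schofield}
If $Q$ has no loops, every element of $\ker\theta$ vanishes in $\UEA$.
\end{corollary}
\begin{proof}
The graded space $\ker\theta$ is zero in degree $0$, and it is stable under the $\partial_i$ by Lemma \ref{lem:lower}. Its image in $L(\lambda)$ is therefore zero, since a nonzero element of minimal degree would contradict Theorem \ref{thm:GK}. In a given degree $\dd$, the map $\UEA\to L(\lambda)$ is injective once $\lambda_i\geq\dd_i$ for all $i$.
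\end{proof}

\subsection{New generators}
Let $(i,n)\in I_\infty$. If $i$ is not isotropic, put $p_{i,n}=\theta_{i,n}$. If $i$ is isotropic, let $p_{i,n}$ be the characteristic function of the matrices in $X_{n\eps_i}$ having a single Jordan block. In this case we have Newton's identity
\[
\sum_{k=1}^n\theta_{i,n-k}*p_{i,k}=n\,\theta_{i,n}.
\]
Indeed, the left side at $x$ is the Euler characteristic of the set of indecomposable subrepresentations of $x$. The torus rescaling the Jordan blocks of $x$ acts on this set. Its fixed points are the nonzero subrepresentations of the individual blocks, and there are $n$ of them. By induction on $n$, all the $p_{i,n}$ are spherical.

\subsection{Polarisation}
\begin{proof}[Proof of Proposition \ref{prop:gamma}]
In this proof, words have letters in $I_\infty$. The \emph{content} of a word is the multiset of its letters. Let $\ell(w)$ be the number of hyperbolic letters of $w$ minus the number of its isotropic letters. It depends only on the content.

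Choose a set of words $w$ such that the $e_w$ form a basis of $\UEA_\dd$. We show that the corresponding $p_w$ are linearly independent. Then the image of $\gamma$ in degree $\dd$ has rank at least $\dim\UEA_\dd$, which proves the proposition. Suppose that $\sum_wc_wp_w=0$ is a nontrivial relation. Among the contents of words with $c_w\neq0$, choose one, $m$, for which $\ell(m)$ is minimal.

\emph{A quiver without loops.} Mark one loop at each imaginary vertex of $Q$. Let $\tilde Q$ have one vertex for each real vertex of $Q$, and one vertex, called a \emph{block}, for each imaginary letter of $m$, counted with multiplicity. Each vertex $s$ of $\tilde Q$ thus carries a letter $(i_s,n_s)\in I_\infty$. For $s\neq s'$, we put $n_sn_{s'}$ arrows $s\to s'$ for each unmarked arrow $i_s\to i_{s'}$ of $Q$. Then $\tilde Q$ has no loops, and
\begin{equation}\label{eq:forms}
(\eps_s,\eps_{s'})_{\tilde Q}=n_sn_{s'}(\eps_{i_s},\eps_{i_{s'}})_Q\qquad(s\neq s').
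\end{equation}
Let $\tilde\dd$ be equal to $\dd$ at the real vertices of $Q$ and to $1$ at the blocks.

A representation $\tilde x$ of $\tilde Q$ on a space $\tilde V$ of dimension $\tilde\dd$ gives a representation $x$ of $Q$ on
\[
V_i=\bigoplus_{s\colon i_s=i}V^s,\qquad V^s=\tilde V_s\otimes\BoC^{n_s},
\]
as follows. The marked loops preserve each block $V^s$ and act on it by a single Jordan matrix $J_s$. We choose the eigenvalues of the $J_s$ pairwise distinct. For $s\neq s'$, the component $V^s\to V^{s'}$ of an unmarked arrow is the matrix formed by the $n_sn_{s'}$ corresponding maps of $\tilde x$. The component $V^s\to V^s$ of an unmarked loop is the transpose of $J_s$.

\emph{Flags in $x$.} Since the eigenvalues are distinct, a subrepresentation of $x$ is the sum of its intersections with the $V^s$. For a hyperbolic block, this intersection is stable under $J_s$ and its transpose, so it is $0$ or $V^s$. Moreover, a subspace $\bigoplus_s\tilde W_s\otimes\BoC^{n_s}$ is $x$-stable exactly when $\tilde W$ is $\tilde x$-stable.

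Now $p_w(x)$ is the Euler characteristic of the set of stable flags of type $w$ whose isotropic steps are single Jordan blocks. Consider such a flag. At a hyperbolic vertex each step is a sum of blocks, so there are at most as many steps as blocks. At an isotropic vertex each step has one eigenvalue, so there are at least as many steps as blocks. Hence $\ell(w)\leq\ell(m)$. If equality holds, each imaginary step is exactly one block, so $w$ has content $m$ and the flag comes from a flag in $\tilde x$.

By minimality of $\ell(m)$, only words of content $m$ contribute to $\sum_wc_wp_w(x)$. For such a word we obtain $p_w(x)=\sum_{\tilde w}\theta_{\tilde w}(\tilde x)$, where $\tilde w$ runs over the sequences of vertices of $\tilde Q$ of degree $\tilde\dd$ whose letters spell $w$. As $\tilde x$ is arbitrary, Corollary \ref{cor:schofield} shows that
\[
\sum_{w\text{ of content }m}c_w\sum_{\tilde w}e_{\tilde w}
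\]
lies in the ideal of the free algebra generated by the Serre relations of $\tilde Q$.

\emph{Return to $Q$.} In degree $\tilde\dd$ no block is repeated. So the only relations $\ad(e_s)^{1-(\eps_s,\eps_{s'})}(e_{s'})$ that contribute to this ideal in degree $\tilde\dd$ are those where $s$ is a real vertex of $Q$, or where $(\eps_s,\eps_{s'})=0$. By \eqref{eq:forms}, the substitution $e_s\mapsto e_{i_s,n_s}$ sends these to zero in $\UEA$. Every word of content $m$ has the same positive number of lifts $\tilde w$. We conclude that $\sum_{w\text{ of content }m}c_we_w=0$ in $\UEA$, a contradiction.
\end{proof}

\section{Surjectivity of the map \texorpdfstring{$\alpha$}{alpha}}\label{s:alpha}

Let $\GK_\oplus(\CQ_\dd)$ be the split Grothendieck group, which is free on the shifts of the simple objects of $\CP_\dd$. We prove the following statement, which implies Proposition \ref{prop:alpha}:
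\begin{equation}\label{eq:span}
\text{the shifts of the $L_w$ span $\GK_\oplus(\CQ_\dd)$ over $\BoZ$.}
\end{equation}

\subsection{One vertex}
\begin{lemma}\label{lem:onevertex}
Statement \eqref{eq:span} holds for $\dd=n\eps_i$.
\end{lemma}
\begin{proof}
Let $g$ be the number of loops at $i$. If $g=0$, the only simple object is a shift of $L_{i,n}$. If $g=1$, use (S) and the fact that the permutation modules appearing there span the representation ring of $\mathfrak S_n$ over $\BoZ$.

Let $g\geq2$. Over the orbit of a pair of flags with stabilisers $P$ and $P'$, the variety $Y_w\times_{X_\dd}Y_w$ is a vector bundle, of total dimension $n^2+(g-1)\dim(P\cap P')$. So the diagonal is its only component of dimension at least $\dim Y_w$. The endomorphism space of $L_w$ on $X_\dd$ is $\mathrm H^{\mathrm{BM}}_{2\dim Y_w}(Y_w\times_{X_\dd}Y_w,\BoC)$ \cite[Lemma 8.6.1]{CG97}, hence has dimension one. Therefore each $L_w$ is a shift of a simple object.
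\end{proof}

\subsection{The restriction functor}
With the notation of \eqref{eq:ind}, put $\Res=p_!q^*$. Since $p$ is smooth, $\Res$ is left adjoint to $\Ind$ up to a shift. Since the kernel of $P\to\GL_\dd\times\GL_\ee$ is unipotent, $p_!$ can be computed, up to a shift, along the vector bundle $X_{\dd,\ee}\to X_\dd\times X_\ee$. The first part of the next lemma is Lusztig's restriction formula \cite[9.2.11]{Lus10}, whose proof is unaffected by loops.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item The complex $\Res L_w$ is the direct sum of one shift of each $L_{w''}\boxtimes L_{w'}$. Here $w'=((i_k,n'_k))_k$ and $w''=((i_k,n''_k))_k$ run over the pairs of words with $n'_k+n''_k=n_k$ and $\deg w'=\ee$.
\item If a simple perverse sheaf $L$ occurs in some $\Ind C$, then it occurs in $\Ind\Res L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Partition $\pi_w^{-1}(X_{\dd,\ee})$ by the types $w'$ and $w''$ of the flags induced on $V'$ and $V/V'$. Each part is an iterated affine bundle over $Y_{w''}\times Y_{w'}$: one first chooses a flag inducing the two given ones, and then the off-diagonal block of $x$. So $\Res L_w$ is, up to a shift, an iterated extension of complexes $(L_{w''}\boxtimes L_{w'})[-2r](-r)$, where $r$ is the rank of the bundle. These are pure of weight zero, so the extensions split \cite[5.1.15]{BBD82}, \cite[8.1.6]{Lus10}.

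(2) Ignoring shifts, a split monomorphism $L\to\Ind C$ factors through the unit $L\to\Ind\Res L$. The unit is therefore a split monomorphism too.
\end{proof}

\subsection{Arbitrary dimension vectors}
For $L\in\CP$ simple, let $\nu_i(L)$ be the largest $n$ such that $L$ occurs in some $L_b*L_a$, where the word $a$ has degree $n\eps_i$. By associativity,
\begin{equation}\label{eq:nu}
\nu_i(L)\geq\nu_i(B)+n\quad\text{if $L$ occurs in $B*A$, with $B\in\CP$ and $A\in\CP_{n\eps_i}$ simple.}
\end{equation}

\begin{proof}[Proof of \eqref{eq:span}]
We use induction on $\dd$. By Lemma \ref{lem:onevertex}, we may assume that $\dd$ is not supported at one vertex. Every simple $L\in\CP_\dd$ has $\nu_i(L)>0$ for some $i$. Fix $i$. We show by descending induction on $n=\nu_i(L)>0$ that $L$ lies in the span of the shifts of the $L_w$.

Choose simple objects $A\in\CP_{n\eps_i}$ and $B\in\CP_{\dd-n\eps_i}$ such that $L$ occurs in $B*A$. By \eqref{eq:nu}, $\nu_i(B)=0$, and all simple objects occurring in $B*A$ have $\nu_i\geq n$. By induction on $\dd$, the complex $B*A$ lies in the span. It thus suffices to show that $B*A$ has only one simple summand with $\nu_i=n$, counted with multiplicity over all shifts.

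For a direct sum $C$ of shifts of simple objects $B'\boxtimes A'$, with $B'\in\CP_{\dd-n\eps_i}$ and $A'\in\CP_{n\eps_i}$, let $\rho(C)$ be the number of summands with $\nu_i(B')=0$. By Lemma \ref{lem:res}(1), $\rho\circ\Res$ is defined on $\CQ_\dd$. It is additive, nonnegative and invariant under shifts.

Apply Lemma \ref{lem:res}(1) to $L_b*L_a$, with $a$ of degree $n\eps_i$. One term is $L_b\boxtimes L_a$. In every other term the first nonzero letter of $w''$ is at $i$, so that term does not contribute to $\rho$. Hence $\rho(\Res(L_b*L_a))=\rho(L_b\boxtimes L_a)$. By bilinearity and induction on $\dd$,
\[
\rho(\Res(B*A))=\rho(B\boxtimes A)=1.
\]
Now let $L'$ be a simple object occurring in $B*A$, with $\nu_i(L')=n$. By Lemma \ref{lem:res}(2), it occurs in $B'*A'$ for some $B'\boxtimes A'$ occurring in $\Res L'$. Then $\nu_i(B')=0$ by \eqref{eq:nu}, so $\rho(\Res L')\geq1$. There is therefore only one such summand.
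\end{proof}

\section{Surjectivity of the map \texorpdfstring{$\beta$}{beta}}\label{s:beta}

\subsection{The socle flag}
For a module $M$, let $\soc_iM$ be the largest submodule which is supported at $i$ and on which $y$ vanishes. Let $b$ be the sum of all maps of the double quiver leaving $M_i$, except the loops $x_a$. Then $\soc_iM$ is the largest subspace of $\ker b$ stable under the loops $x_a$. In particular, its dimension is upper semicontinuous.

Fix $\dd$ and put $D=\sum_i\dd_i$. Form a sequence $i_1,\dots,i_r$ by listing the vertices of $Q$, each $D+1$ times in a row, and repeating this list $D$ times. We order the words with this sequence of vertices lexicographically by $(n_1,\dots,n_r)$.

The \emph{socle flag} of $M\in\Lambda_\dd$ is defined by
\[
W_0=0,\qquad W_k/W_{k-1}=\soc_{i_k}(M/W_{k-1}).
\]
A nonzero strictly seminilpotent module has $\soc_i\neq0$ for some $i$, so $W_r=V$. The socle flag is adapted. We call its type $w(M)$ a \emph{socle word}, and put $\Lambda_w=\{M\in\Lambda_\dd\mid w(M)=w\}$. We record two properties.
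\begin{enumerate}[(a)]
\item If $M$ has an adapted flag of type $w$, then $w\leq w(M)$, with equality only for the socle flag. Indeed, at the first step where the two flags differ, the adapted one is contained in the socle flag.
\item In a socle word, $n_k>0$ implies $i_{k+1}=i_k$. Indeed, a run of $D+1$ steps at one vertex contains a zero step, and the later steps of that run are then zero.
\end{enumerate}

\subsection{Transversality and irreducibility}
Fix a socle word $w$ and a flag $W$ of type $w$. Let $P$ be its stabiliser and $\mathfrak u$ the Lie algebra of the unipotent radical of $P$. Let $X_W\subseteq X_\dd$ be the space of representations preserving $W$. The pairs $(x,y)$ to which $W$ is adapted form the vector space $X_W\times X_W^\perp$, and $\mu$ maps this space to $\mathfrak u$. The modules with socle flag $W$ form an open subset $\Lambda_W$ of the zero fibre.

\begin{lemma}\label{lem:socle}
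The map $\mu\colon X_W\times X_W^\perp\to\mathfrak u$ is a submersion along $\Lambda_W$, and $\Lambda_W$ is irreducible.
\end{lemma}
\begin{proof}
Let $\Lambda^k$ be the analogous variety for $V/W_k$, with the induced flag and the vertices $i_{k+1},\dots,i_r$. It is nonempty, since $w$ is a socle word. We prove both assertions for $\Lambda^k$ by descending induction on $k$, together with the following one:
\begin{enumerate}
\item[$(*)$] if $i_{k+1}$ is hyperbolic, the map sending a point of $\Lambda^k$ to the tuple of loops $x_a$ on $W_{k+1}/W_k$ is dominant.
\end{enumerate}
The variety $\Lambda^r$ is a point. To pass from $k$ to $k-1$, put $i=i_k$, $N=W_k/W_{k-1}$ and $n=\dim N$. If $n=0$, then $\Lambda^{k-1}$ is open in $\Lambda^k$ and there is nothing to prove. Assume $n>0$. The index $a$ will run over the $g$ loops at $i$.

\emph{The equation.} Choose a graded splitting of $V/W_{k-1}\to V/W_k$. Let $M'\in\Lambda^k$, with loops $x'_a$ and map $b$ as above. An extension $M$ of $M'$ by $N$ with $y|_N=0$ is given by:
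\begin{itemize}
\item the loops $z_a\in\End N$ induced by the $x_a$,
\item the off-diagonal blocks $v_a\colon M'_i\to N$ of the loops $y_a$,
\item a map $u$ from the target of $b$ to $N$, collecting the off-diagonal blocks of the other arrows ending at $i$.
\end{itemize}
After absorbing signs into $u$, the only new component of the moment map is
\[
\varphi(z,v,u)=\sum_a(z_av_a-v_ax'_a)+ub\in\Hom(M'_i,N).
\]
A solution of $\varphi=0$ lies in $\Lambda^{k-1}$ exactly when $\soc_iM=N$, that is, when
\begin{equation}\label{eq:stable}
\ker b\cap\bigcap_a\ker v_a\ \text{ contains no nonzero subspace stable under the $x'_a$.}
\end{equation}

\emph{Transversality.} Let $\xi\in\Hom(N,M'_i)$ be orthogonal, for the trace pairing, to the image of the differential of $\varphi$ in $(z,v,u)$. Varying $u$, $v$ and $z$ in turn gives
\begin{equation}\label{eq:dual}
b\xi=0,\qquad x'_a\xi=\xi z_a,\qquad v_a\xi=0.
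\end{equation}
Applying \eqref{eq:stable} to $\im\xi$ gives $\xi=0$. Thus $\varphi$ is a submersion in $(z,v,u)$ along $\Lambda^{k-1}$, and the first assertion follows by induction. We also see that $\Lambda^{k-1}\to\Lambda^k$ is smooth, with fibres of the expected dimension, say $m$. Every connected component of the smooth variety $\Lambda^{k-1}$ therefore meets the general fibre. It remains to show that this fibre is irreducible and, if $g\geq2$, that it dominates the space of the $z$.

\emph{Irreducibility.} Put $T=\soc_iM'$. By (b), $T=W_{k+1}/W_k$.

If $g=0$, the fibre is open in a vector space.

If $g=1$, the equation restricted to $T$ reads $zv|_T=vx'|_T$. So $\ker v|_T$ is $x'$-stable, and \eqref{eq:stable} says that $v|_T$ is injective. The pairs $(z,v|_T)$ satisfying these conditions form an affine bundle over the variety of injections $T\to N$. For a fixed pair, what remains is an affine linear equation in $u$ and the rest of $v$, with values in $\Hom(M'_i/T,N)$. Its linear part is surjective. Indeed, a map $\xi\colon N\to M'_i/T$ orthogonal to its image satisfies $b\xi=0$ and $x'\xi=\xi z$, so it vanishes by maximality of $T$. The fibre is thus an iterated affine bundle over an irreducible variety.

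Let $g\geq2$. For fixed $z$, the map $\varphi$ is linear in $(v,u)$. By the first two equations of \eqref{eq:dual}, its cokernel is dual to
\[
H(z)=\{\xi\colon N\to T\mid x'_a\xi=\xi z_a\text{ for all }a\}.
\]
The maps $\xi$ of a given nonzero rank form an orbit of $\GL(T)\times\GL(N)$, of some dimension $c>0$. Such a map imposes exactly $c$ linear conditions on each pair $(x'_a|_T,z_a)$, because the expressions $x'_a\xi-\xi z_a$ fill the tangent space to the orbit. As $gc>c$, the variety of triples $(x'|_T,z,\xi)$ with $0\neq\xi\in H(z)$ has smaller dimension than the space of pairs $(x'|_T,z)$.

Take $M'$ general. By $(*)$, the tuple $x'|_T$ is general, so the variety of pairs $(z,\xi)$ with $0\neq\xi\in H(z)$ has dimension less than $gn^2$. Hence the locus where $\dim H(z)=h>0$ has codimension greater than $h$. Over this locus the space of solutions $(v,u)$ exceeds its expected dimension by $h$, so this part of the fibre has dimension less than $m$. The part where $H(z)=0$ is therefore dense in the fibre. It is open in a vector bundle over an open subset of $(\End N)^g$. This proves irreducibility and $(*)$.
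\end{proof}

\subsection{Triangularity}
\begin{proof}[Proof of Proposition \ref{prop:beta}]
For a socle word $w$, the map $\GL_\dd\times^P\Lambda_W\to\Lambda_w$ is bijective. By Lemma \ref{lem:socle}, its source is smooth and irreducible, of dimension
\[
\dim\GL_\dd/P+\dim X_\dd-\dim\mathfrak u=\dim X_\dd.
\]
The sets $\Lambda_w$ form a finite partition of $\Lambda_\dd$. Their closures are therefore the distinct irreducible components of $\Lambda_\dd$, and give a basis of $\Htop(\FN_\dd,\BoZ)$.

For any word $w$, apply (C3) to $f=\pi_w$ and the constant sheaf. At $(x,W)$, the image of $\mathrm d\pi_w$ is $X_W+\mathfrak{gl}_\dd\cdot x$. Hence the inverse image under $f_d$ of the zero section of $\Tan^*Y_w$ is the scheme
\[
\tilde\Lambda_w=\GL_\dd\times^P\{(x,y)\in X_W\times X_W^\perp\mid\mu(x,y)=0\}
\]
of modules with an adapted flag of type $w$. Up to sign, $\CCy(L_w)$ is the pushforward of the refined Gysin class on $\tilde\Lambda_w$. In particular, it belongs to $\Htop(\FN_\dd,\BoZ)$.

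Suppose now that $w$ is a socle word. By Lemma \ref{lem:socle}, the open subscheme $\GL_\dd\times^P\Lambda_W$ of $\tilde\Lambda_w$ is smooth of the expected dimension. So the Gysin class restricts there to the fundamental class. This open subscheme maps bijectively, hence birationally, onto $\Lambda_w$. By (a), its complement maps into $\bigcup_{w'>w}\Lambda_{w'}$. Thus
\begin{equation}\label{eq:triangular}
\CCy(L_w)\in\pm[\overline{\Lambda_w}]+\sum_{w'>w}\BoZ\,[\overline{\Lambda_{w'}}].
\end{equation}
These cycles form a $\BoZ$-basis of $\Htop(\FN_\dd,\BoZ)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Together with \eqref{eq:triangular}, the theorem gives back the count of components of \cite{KSa97,Boz16}.

\begin{corollary}
The monomials $e_w$, for $w$ a socle word of degree $\dd$, form a $\BoZ$-basis of $\UEA^{\BoZ}_\dd$. In particular, $\Lambda_\dd$ has $\dim\UEA_\dd$ irreducible components.
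\end{corollary}

\end{document}
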